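\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Regular points for a hypoelliptic process]{A short proof of the classification of regular points for a hypoelliptic process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ramil and Rousset that classifies the regular and irregular boundary points of a kinetic diffusion in a smooth domain of phase space. Every regular case follows from one lemma on Brownian motion, proved by time inversion and recurrence. The argument needs a $C^{2,1}$ boundary instead of a $C^{3,1}$ one, and we show that the classification fails for $C^{2,\alpha}$ boundaries with $\alpha<1$. We also recover, for $C^{2,1}$ domains, their theorems on polar sets, the exit event and the boundary-value problem.
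\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a Brownian motion in $\R^d$, $d\geq1$, and let $X=(q,p)$ solve
\begin{equation}\label{eq:sde}
\left\{\begin{aligned}
&\dd q(t)=G(p(t))\,\dd t\;,\\
&\dd p(t)=F(X(t))\,\dd t+\Sigma(X(t))\,\dd B(t)\;,
\end{aligned}\right.
\end{equation}
where the coefficients are smooth and the matrices $DG$ and $\Sigma$ are invertible. Write $\tau_D:=\inf\{t>0:X(t)\in D\}$, and let $\tau:=\tau_{\Omega^c}$ be the exit time from an open set $\Omega\subset\R^{2d}$. For domains of class $C^{3,1}$, Ramil and Rousset~\cite{RR} recently answered three questions:
\begin{enumerate}
\item From which boundary points does $X$ leave $\Omega$ at once?
\item Through which part of $\partial\Omega$ does it leave when it starts inside?
\item Where should Dirichlet data be prescribed for the generator of $X$?
\end{enumerate}
Their main theorem is the answer to the first question, and our purpose is to prove it more simply. That proof is contained in Section~\ref{sec:regular}. We then treat the other two questions. No result of~\cite{RR} is used.

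\subsection{Question $(1)$}
A point $x\in\partial\Omega$ is called \emph{regular} when $\PP_x(\tau=0)=1$ and \emph{irregular} when $\PP_x(\tau=0)=0$. Before~\cite{RR}, these points had been described for cylinders~\cite{LRR} and for product domains~\cite{AH}. For hypoelliptic evolution operators there is a cone criterion~\cite{Ko}, and for Kolmogorov operators there are Wiener-type tests~\cite{KLT,Ga}. Probabilistic sufficient conditions for regularity were obtained in~\cite{CFH,FH2} by rescaling the diffusion at time zero.

The delicate points are those where both the noise and the drift are tangent to $\partial\Omega$, and the velocity Hessian of the distance function is non-negative of rank one or two. Such a point is regular although $\PP_x(X(t)\notin\Omega)\to0$ as $t\to0$. The process exits only at exceptional times, when one or two Brownian coordinates are unusually small.

In~\cite[Section~3]{RR} the problem is reduced to $G(p)=p$, and the distance to the boundary is expanded to third order along the path. The exceptional times are supplied by Spitzer's integral test~\cite{Sp}, moved to small times by time inversion. One must then exclude a cancellation between the integral of $B$ and a cubic polynomial in $B$. This is done by contradiction, using reflections of the coordinates, a lower envelope of Lachal~\cite{La} for the small coordinates, and a scaling argument for the others.

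We keep from~\cite{RR} the plan of expanding along the path and sampling at times when two coordinates are small. We also keep the observation that the other coordinates are independent of these times, and the treatment of the irregular points. What changes is the choice of the times: we take \emph{stopping times of the time-inverted motion} $uB(1/u)$. The strong Markov property then splits off an independent non-degenerate Gaussian vector from the integral of $B$, in all $d$ coordinates at once. We can therefore give the integral the sign we want while $B$ itself is $o(\sqrt t)$. The cubic terms become negligible and are never computed, and no integral test or law of the iterated logarithm is needed. Turning a last-passage time into a stopping time by time inversion is a classical device, familiar from the Brownian bridge that precedes a last zero (see~\cite{RY}).

\subsection{Question $(2)$}
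The grazing set of a cylinder was shown to be polar in~\cite{LRR}. The extension in~\cite{RR} combines a time discretization, Gaussian density bounds and a quantitative estimate of surface measure. We use the same thin neighborhoods of the boundary, but only locally, where their volume is immediate. The usual first-moment bound on occupation times then concludes.

\subsection{Question $(3)$}
Once the first two questions are settled, the boundary-value problem is solved by the Feynman--Kac formula and hypoellipticity, as in~\cite{FH1,RR}; see also~\cite{SV}. We claim no new idea for this part. It is included to show that it too holds for $C^{2,1}$ domains. We do not revisit the example of a discontinuous solution given in~\cite{RR}.

\section{Model and main results}
\subsection{Model}
\subsubsection{Hypoelliptic process}
\begin{assumption}[Coefficients]\label{ass:coeff}
The maps $G:\R^d\to\R^d$, $F:\R^{2d}\to\R^d$ and $\Sigma:\R^{2d}\to\R^{d\times d}$ are $C^\infty$. The matrices $DG(p)$ and $\Sigma(x)$ are everywhere invertible, and the solutions of~\eqref{eq:sde} do not explode.
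\end{assumption}
This covers the setting of~\cite{RR}, where $G$ is a diffeomorphism. The generator of $X$ is
$$\mathcal L=\langle G,\nabla_q\rangle+\langle F,\nabla_p\rangle+\tfrac12\mathrm{Tr}\big(\Sigma\Sigma^\dagger\nabla^2_{p,p}\big)\;.$$

\begin{notation}
The symbol $\dagger$ denotes a transpose or a formal adjoint. We write $O(t^{a-})$ for a quantity that is $O(t^b)$ as $t\to0$ for every $b<a$. In pathwise estimates the implied constants may be random. We set
$$J(t):=\int_0^tB(s)\,\dd s\;.$$
Thus $B(t)=O(t^{1/2-})$ and $J(t)=O(t^{3/2-})$ almost surely.
\end{notation}

\subsubsection{Domain definition}
\begin{assumption}[Domain]\label{ass:domain}
The open set $\Omega$ is $C^{2,1}$. That is, each boundary point lies in an open ball $U$ such that $\Omega\cap U=\{\psi>0\}$, where $\psi\in C^2(U)$ has Lipschitz second derivatives and no critical point.
\end{assumption}
Both assumptions are in force unless stated otherwise. For $x=(q,p)\in\partial\Omega\cap U$, put
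$$n=(n_q,n_p):=\nabla\psi(x)\;,\qquad\xi:=\langle G(p),n_q\rangle\;,\qquad H:=\nabla^2_{p,p}\psi(x)\;.$$
The partition of $\partial\Omega$ introduced in~\cite{RR} is
\begin{align*}
\mathrm T&:=\{n_p\neq0\}\;,\\
\Upsilon&:=\{n_p=0,\ H\text{ has a negative eigenvalue}\}\;,\\
\Gamma^\pm&:=\{n_p=0,\ H\geq0,\ \pm\xi>0\}\;,\\
\Gamma^{0,r}&:=\{n_p=0,\ H\geq0,\ \xi=0,\ \rank H\leq2\}\;,\\
\Gamma^{0,i}&:=\{n_p=0,\ H\geq0,\ \xi=0,\ \rank H\geq3\}\;.
\end{align*}
There $\psi$ is the signed distance, but the choice does not matter. If $\widetilde\psi$ is another one, then $\nabla\widetilde\psi(x)=\lambda\nabla\psi(x)$ with $\lambda>0$. Differentiating $\widetilde\psi-\lambda\psi$ twice along curves in $\partial\Omega$ shows that its Hessian at $x$ vanishes on the tangent space. When $n_p=0$ this space contains $\{0\}\times\R^d$, so $\xi$ and $H$ are both multiplied by $\lambda$.

\subsection{Main results}
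\subsubsection{Regular points and polar sets}
Let $\mathcal R$ and $\mathcal I$ be the sets of regular and irregular points. For $C^{3,1}$ domains, the following classification is~\cite[Theorem~2.6]{RR}.

\begin{thm}[Classification]\label{thm:main}
We have
$$\mathcal R=\mathrm T\cup\Upsilon\cup\Gamma^-\cup\Gamma^{0,r}\;,\qquad\mathcal I=\Gamma^+\cup\Gamma^{0,i}\;.$$
Started from a regular point, $X$ almost surely visits $\R^{2d}\setminus\overline\Omega$ at arbitrarily small times.
\end{thm}

The partition makes sense for any $C^2$ domain, yet Assumption~\ref{ass:domain} cannot be weakened in the H\"older scale.

\begin{prop}[Sharpness]\label{prop:sharp}
Let $d\geq3$ and $\alpha\in(0,1)$. Take $G(p)=p$, $F=0$ and $\Sigma=I_d$. For the $C^{2,\alpha}$ domain $\Omega=\{q_1+|p|^{2+\alpha}>0\}$, the origin belongs to $\Gamma^{0,r}$ and is irregular.
\end{prop}

The next two statements extend~\cite[Theorems~2.7 and~2.9]{RR}. They involve the boundary sets
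$$\mathcal P:=\{n_p=0,\ \xi=0\}\cup\{n_p=0,\ H\neq0\}\;,\qquad\Lambda:=\mathrm T\cup\{n_p=0,\ H=0,\ \xi<0\}\;.$$
By Theorem~\ref{thm:main}, $\Lambda\subset\mathcal R$.

\begin{thm}[Polar set]\label{thm:polar}
For every $x\in\R^{2d}$, $\PP_x(\exists t>0,\ X(t)\in\mathcal P)=0$.
\end{thm}

\begin{thm}[Exit event]\label{thm:exit}
Let $x\in\Omega\cup\mathcal I$. Then, $\PP_x$ almost surely, $\tau=\tau_{\partial\Omega}$, and $X(\tau)\in\Lambda$ if $\tau<\infty$.
\end{thm}

\subsubsection{Boundary-value problem}
Let $c,g\in C_b^\infty(\R^{2d})$ and $c_\infty:=\sup_\Omega(c\vee0)$. Put $\kappa(t):=1+\|g\|_\infty t$ if $c_\infty=0$, and $\kappa(t):=\mathrm e^{c_\infty t}$ otherwise. For the last theorem only, we need the integrability hypothesis of~\cite{RR}:
\begin{equation}\label{eq:ui}
\lim_{T\to\infty}\ \sup_{x\in\Omega}\E_x\big[\kappa(\tau)\mathbf 1_{\tau>T}\big]=0\;.
\end{equation}
It makes $\tau$ almost surely finite from every point of $\Omega$, and hence, by the Markov property at small times, from every point of $\mathcal I$. Given $f\in C_b(\Lambda)$, set $\mathcal E(t):=\exp\int_0^tc(X(s))\,\dd s$ and
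$$\Phi:=\mathcal E(\tau)f(X(\tau))-\int_0^\tau\mathcal E(s)g(X(s))\,\dd s\;,\qquad h(x):=\E_x[\Phi]\;.$$
The following theorem extends~\cite[Theorems~2.11 and~2.12]{RR}.

\begin{thm}[Boundary-value problem]\label{thm:bvp}
Under~\eqref{eq:ui}, $h$ belongs to $C^\infty(\Omega)$ and is the only function $u\in C^2(\Omega)\cap C_b(\Omega\cup\Lambda)$ such that
$$\mathcal Lu+cu=g\ \text{ in }\Omega\;,\qquad u=f\ \text{ on }\Lambda\;.$$
Moreover, if $x_k\in\Omega$ and $x_k\to x\in\partial\Omega$, then $h(x_k)\to h(x)$ in each of the following cases:
\begin{itemize}
\item[(a)] $x\in\mathcal R$ and $f$ extends continuously to $x$ (so that $h(x)=f(x)$);
\item[(b)] $x$ is in the interior of $\mathcal I$ relative to $\partial\Omega$;
\item[(c)] $x\in\mathcal I$ and $\liminf_k\langle x_k-x,n(x)\rangle/|x_k-x|>0$.
\end{itemize}
\end{thm}

\textbf{Outline of the article.} Section~\ref{sec:regular} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:polar} and~\ref{thm:exit} are proved in Section~\ref{sec:polar}, Theorem~\ref{thm:bvp} in Section~\ref{sec:bvp}, and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}.

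\section{Classification of regular points: proof of Theorem~\ref{thm:main}}\label{sec:regular}
We prove two lemmas on Brownian motion, one for the regular points and one for the irregular points, and combine them with Taylor's formula. The textbook facts that we use can be found in~\cite{MP,RY}.

\subsection{Preliminary results}
\begin{lem}[Rank at most two]\label{lem:key}
Let $\Pi$ be an orthogonal projection in $\R^d$ of rank at most $2$. Let $z\in\ker\Pi$ and $w\in\R^d$. Almost surely, there are positive times $t_k\to0$ such that
$$|\Pi B(t_k)|\leq t_k\;,\qquad t_k^{-1/2}B(t_k)\to z\;,\qquad t_k^{-3/2}J(t_k)\to w\;.$$
\end{lem}
\begin{proof}
By time inversion, $W(u):=uB(1/u)$ is a Brownian motion. For an integer $m\geq1$, consider its stopping time
$$S:=\inf\{u\geq m:\ |\Pi W(u)|\leq1\}\;.$$
It is almost surely finite, because Brownian motion in dimension at most two visits the unit ball at arbitrarily large times. Define
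$$Y:=\frac{(I_d-\Pi)W(S)}{\sqrt S}\;,\qquad\widehat W(u):=\frac{W(S+Su)-W(S)}{\sqrt S}\;,\qquad Z:=\int_0^\infty\frac{\widehat W(u)}{(1+u)^3}\,\dd u\;.$$
The process $(I_d-\Pi)W$ is independent of $\Pi W$, hence of $S$. So $Y$ is a standard Gaussian vector of $\ker\Pi$. By the strong Markov property and scaling, $\widehat W$ is a Brownian motion independent of $(S,W(S))$. So $Z=\frac12\int_0^\infty(1+u)^{-2}\,\dd\widehat W(u)$ is independent of $Y$ and has law $\mathcal N(0,I_d/12)$. In particular, the law of $(Y,Z)$ does not depend on $m$, and its support is $\ker\Pi\times\R^d$.

Now let $t:=1/S\leq1/m$ and $r:=\Pi W(S)/\sqrt S$, so that $|r|\leq m^{-1/2}$. We have $B(t)=W(S)/S$ and $J(t)=\int_S^\infty u^{-3}W(u)\,\dd u$. Therefore
\begin{equation}\label{eq:identity}
|\Pi B(t)|\leq t\;,\qquad t^{-1/2}B(t)=Y+r\;,\qquad t^{-3/2}J(t)=\tfrac12(Y+r)+Z\;.
\end{equation}

Fix $\epsilon>0$. The event $\{|Y-z|\leq\epsilon,\ |Z-w+z/2|\leq\epsilon\}$ has a positive probability that does not depend on $m$. By Fatou's lemma, with positive probability it occurs for infinitely many $m$. In that case~\eqref{eq:identity} provides arbitrarily small $t>0$ with
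$$|\Pi B(t)|\leq t\;,\qquad|t^{-1/2}B(t)-z|\leq2\epsilon\;,\qquad|t^{-3/2}J(t)-w|\leq2\epsilon\;.$$
The existence of arbitrarily small such times is an event in the germ $\sigma$-field of $B$. By Blumenthal's zero-one law it has probability one. It remains to take $\epsilon=1/k$, $k\geq1$.
\end{proof}

The second lemma is a weak form of the Dvoretzky--Erd\H{o}s test~\cite{DE}. We recall its standard proof.

\begin{lem}[Rank at least three]\label{lem:transient}
Let $\Pi$ be an orthogonal projection in $\R^d$ of rank at least $3$, and let $a>1/2$. Almost surely, $|\Pi B(t)|\geq t^a$ for all small $t$.
\end{lem}
\begin{proof}
We may assume that the rank is $3$. A Brownian motion started at $y\in\R^3$ comes within distance $\rho$ of the origin with probability $\min(1,\rho/|y|)$. By the Markov property,
$$\PP\Big(\inf_{t\geq2^{-k-1}}|\Pi B(t)|<2^{-ak}\Big)\leq2^{-ak}\,\E\big[|\Pi B(2^{-k-1})|^{-1}\big]=C\,2^{-(a-1/2)k}\;.$$
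By the Borel--Cantelli lemma, $|\Pi B(t)|\geq2^{-ak}\geq t^a$ on $[2^{-k-1},2^{-k}]$ for all large $k$.
\end{proof}

\subsection{Small-time expansion}
Fix $x=(q,p)\in\partial\Omega$ and set
$$\sigma:=\Sigma(x)\;,\qquad A:=\sigma^\dagger H\sigma\;,\qquad\theta:=\sigma^\dagger DG(p)^\dagger n_q\;.$$
The symmetric matrices $A$ and $H$ have the same rank and signature. If $n_p=0$, then $n_q\neq0$ and so $\theta\neq0$.

\begin{lem}[Expansion]\label{lem:expansion}
The following holds $\PP_x$ almost surely as $t\to0$. First,
\begin{equation}\label{eq:order1}
\psi(X(t))=\langle\sigma^\dagger n_p,B(t)\rangle+O(t^{1-})\;.
\end{equation}
Second, if $n_p=0$, then
\begin{equation}\label{eq:order3}
\begin{aligned}
\psi(X(t))={}&t\xi+\tfrac12\langle AB(t),B(t)\rangle+\langle\theta,J(t)\rangle\\
&+O\big(t|B(t)|+|B(t)|^3\big)+|AB(t)|\,O(t^{1-})+O(t^{2-})\;,
\end{aligned}
\end{equation}
and in particular
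\begin{equation}\label{eq:order2}
\psi(X(t))=t\xi+\tfrac12\langle AB(t),B(t)\rangle+O(t^{3/2-})\;.
\end{equation}
\end{lem}
\begin{proof}
Write $\delta q:=q(t)-q$ and $\delta p:=p(t)-p$. By the Dambis--Dubins--Schwarz theorem, a continuous local martingale started at $0$ is a Brownian motion run at its quadratic variation. It is thus $O(t^{a-})$ whenever its quadratic variation is $O(t^{2a-})$, $a>0$. This gives $\delta p=O(t^{1/2-})$. Since $\delta q=O(t)$, we get $\Sigma(X(t))-\sigma=O(t^{1/2-})$. The same fact, applied to the coordinates of $\int_0^t(\Sigma(X(s))-\sigma)\,\dd B(s)$, now gives
$$\delta p=\sigma\big(B(t)+O(t^{1-})\big)\;.$$
Hence $G(p(t))=G(p)+DG(p)\sigma B(t)+O(t^{1-})$, and by integration
$$\delta q=tG(p)+DG(p)\sigma J(t)+O(t^{2-})\;.$$
Taylor's formula at order one yields~\eqref{eq:order1}. If $n_p=0$, then, as $\nabla^2\psi$ is Lipschitz,
\begin{equation}\label{eq:taylor}
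\psi(q+\delta q,p+\delta p)=\langle n_q,\delta q\rangle+\tfrac12\langle H\delta p,\delta p\rangle+O\big(|\delta q|^2+|\delta q||\delta p|+|\delta p|^3\big)\;.
\end{equation}
Substituting the expansions of $\delta q$ and $\delta p$ gives~\eqref{eq:order3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
In the first three cases we find times $t_k\to0$ with $\psi(X(t_k))<0$, so that $X(t_k)\notin\overline\Omega$. In the last two we show that $\psi(X(t))>0$ for all small $t>0$. All statements hold $\PP_x$ almost surely.

\smallskip
\textbf{Case $x\in\mathrm T$.} Apply Lemma~\ref{lem:key} with $\Pi=0$, $z=-\sigma^\dagger n_p$ and $w=0$. By~\eqref{eq:order1},
$$t_k^{-1/2}\psi(X(t_k))\to-|\sigma^\dagger n_p|^2<0\;.$$

\textbf{Case $x\in\Upsilon\cup\Gamma^-$.} There is a vector $z$ with $\xi+\frac12\langle Az,z\rangle<0$: take $z=0$ on $\Gamma^-$, and a long eigenvector for a negative eigenvalue of $A$ on $\Upsilon$. Apply Lemma~\ref{lem:key} with $\Pi=0$, this $z$ and $w=0$. By~\eqref{eq:order2},
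$$t_k^{-1}\psi(X(t_k))\to\xi+\tfrac12\langle Az,z\rangle<0\;.$$

\textbf{Case $x\in\Gamma^{0,r}$.} Let $\Pi$ be the orthogonal projection onto the range of $A$. Apply Lemma~\ref{lem:key} with $z=0$ and $w=-\theta$. Since $A=\Pi A\Pi$, we have
$$AB(t_k)=O(t_k)\;,\qquad\langle AB(t_k),B(t_k)\rangle=O(t_k^2)\;,\qquad B(t_k)=o(t_k^{1/2})\;.$$
As $\xi=0$, every term on the right of~\eqref{eq:order3} other than $\langle\theta,J(t_k)\rangle$ is $o(t_k^{3/2})$. Hence
$$t_k^{-3/2}\psi(X(t_k))\to-|\theta|^2<0\;.$$

\textbf{Case $x\in\Gamma^+$.} Here $A\geq0$ and $\xi>0$. By~\eqref{eq:order2}, $\psi(X(t))\geq t\xi+O(t^{3/2-})$, which is positive for small $t>0$.

\smallskip
\textbf{Case $x\in\Gamma^{0,i}$.} Let $\Pi$ be the orthogonal projection onto the range of $A$, and let $\lambda$ be the smallest positive eigenvalue of $A$. Then $\langle AB,B\rangle\geq\lambda|\Pi B|^2$. By~\eqref{eq:order2} and Lemma~\ref{lem:transient} with $a=5/8$, $\psi(X(t))\geq\frac\lambda2t^{5/4}+O(t^{3/2-})$, which is positive for small $t>0$.
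\end{proof}

\section{Polarity and exit event: proof of Theorems~\ref{thm:polar} and~\ref{thm:exit}}\label{sec:polar}
\subsection{Preliminary results}
We use H\"ormander's theorem~\cite[Theorem~1.1]{Ho}. Let $P=Y_0+\frac12\sum_{i\geq1}Y_i^2+a$ have smooth real coefficients, and suppose that the vector fields $Y_0,Y_1,\dots$ and their iterated brackets span the tangent space at each point. Then $P$ is hypoelliptic: a distribution $u$ is smooth on any open set where $Pu$ is smooth.

The operator $\mathcal L$ has this form with $Y_i=\langle\Sigma e_i,\nabla_p\rangle$ for $1\leq i\leq d$, and these fields span the $p$-directions. Modulo those directions, $Y_0=\langle G,\nabla_q\rangle$ and $[Y_i,Y_0]=\langle DG\,\Sigma e_i,\nabla_q\rangle$, so the brackets supply the $q$-directions. The operator $\mathcal L^\dagger-\partial_t$ has the same form, with $Y_0$ replaced by $-\partial_t-Y_0$ modulo the $p$-directions. Hence $\mathcal L+c$ and $\mathcal L^\dagger-\partial_t$ are hypoelliptic.

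\begin{lem}[Thin sets]\label{lem:thin}
Let $x\in\R^{2d}$.
\begin{itemize}
\item[(i)] The measure $\mu:=\dd t\,\PP_x(X(t)\in\dd y)$ has a smooth density on $(0,\infty)\times\R^{2d}$.
\item[(ii)] Let $(D_m)_{m\geq1}$ be Borel subsets of a fixed compact set, with volume $|D_m|=o(1/m)$. Then, $\PP_x$ almost surely, there is no $t>0$ such that $X([t,t+1/m])\subset D_m$ for all large $m$.
\end{itemize}
\end{lem}
\begin{proof}
By It\^o's formula, $(\mathcal L^\dagger-\partial_t)\mu=0$ in the sense of distributions. This proves (i).

For (ii), fix an integer $b\geq2$ and let $N_m:=m\int_{1/b}^b\mathbf 1_{D_m}(X(s))\,\dd s$. By (i), $\E_x[N_m]\leq Cm|D_m|\to0$. By Fatou's lemma, $\liminf_mN_m=0$ almost surely. But a time $t\in(1/b,b)$ as in the statement would force $N_m\geq1$ for all large $m$.
\end{proof}

Almost surely, the path $p(\cdot)$ is locally H\"older continuous of every order less than $1/2$. On such a path, let $t>0$ be any time at which $y:=X(t)$ is a boundary point with $n_p(y)=0$, and put $\delta p:=p(t+s)-p(t)$. Since $q(t+s)-q(t)=sG(p(t))+O(|s|^{3/2-})$, formula~\eqref{eq:taylor} and the Lipschitz continuity of $\nabla\psi$ give, as $s\to0$ from either side,
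\begin{equation}\label{eq:pathwise}
\begin{aligned}
\psi(X(t+s))&=s\,\xi(y)+\tfrac12\langle H(y)\delta p,\delta p\rangle+O(|s|^{3/2-})\;,\\
\nabla_p\psi(X(t+s))&=O(|s|^{1/2-})\;.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:polar}}
\begin{proof}
Countably many balls $U$ as in Assumption~\ref{ass:domain} cover $\partial\Omega$, so it suffices to treat one of them. Suppose that $y=X(t)\in\mathcal P\cap U$ for some $t>0$. Below, $K\subset U$ is a closed ball with rational center and radius that contains $y$ in its interior.

\smallskip
\textbf{Case $H(y)=0$.} Then $\xi(y)=0$. By~\eqref{eq:pathwise}, for all large $m$ the set $X([t,t+1/m])$ is contained in
$$D_m:=K\cap\{|\psi|\leq m^{-4/3}\}\;.$$
Since $\psi$ has no critical point, $|D_m|=O(m^{-4/3})$.

\smallskip
\textbf{Case $H(y)\neq0$.} Choose $i$ with $H(y)e_i\neq0$. The vectors $\nabla\psi(y)=(n_q,0)$ and $\nabla\partial_{p_i}\psi(y)$ are linearly independent, because the $p$-component of the second is $H(y)e_i$. Take $K$ so small that these two gradients are independent throughout $K$. By~\eqref{eq:pathwise}, $\psi(X(t+s))=O(|s|^{1-})$, and for all large $m$ the set $X([t,t+1/m])$ is contained in
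$$D_m:=K\cap\{|\psi|\leq m^{-5/6},\ |\partial_{p_i}\psi|\leq m^{-1/3}\}\;.$$
Near each point of $K$, the pair $(\psi,\partial_{p_i}\psi)$ is part of a $C^1$ coordinate system. Hence $|D_m|=O(m^{-7/6})$.

\smallskip
In both cases $|D_m|=o(1/m)$, and $(D_m)$ belongs to a countable family of deterministic sequences, indexed by $K$ and $i$. Lemma~\ref{lem:thin}(ii) shows that almost surely no such time $t$ exists.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exit}}
\begin{proof}
Almost surely $\tau>0$, and $X$ stays in $\Omega$ during $(0,\tau)$. By continuity, $\tau=\tau_{\partial\Omega}$. Suppose that $\tau<\infty$ and $y:=X(\tau)\notin\mathrm T$. Theorem~\ref{thm:polar} gives $H(y)=0$ and $\xi(y)\neq0$. Then~\eqref{eq:pathwise} reads $\psi(X(\tau+s))=s\,\xi(y)+o(|s|)$. The left side is positive for small $s<0$, so $\xi(y)<0$ and $y\in\Lambda$.
\end{proof}

\section{Boundary-value problem: proof of Theorem~\ref{thm:bvp}}\label{sec:bvp}
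We use the theorem on stochastic flows~\cite[Chapter~4]{Ku}. For an SDE with $C_c^\infty$ coefficients, the solutions $X^y$ driven by one Brownian motion have a version that is smooth in the initial point $y$. This version and its $y$-derivatives are jointly continuous in $(t,y)$ and have locally bounded moments of all orders. Consequently, the Feynman--Kac semigroup with a $C_b^\infty$ potential sends test functions to smooth solutions of the backward equation. Their supports stay in a fixed compact set, since points outside the support of the coefficients do not move.

Note also that $|\Phi|\leq C\kappa(\tau)$. By~\eqref{eq:ui}, $\Phi$ is uniformly integrable over all starting points in $\Omega$, and $h$ is bounded on $\Omega$.

\subsection{Uniqueness}
Let $u$ be a solution and $x\in\Omega$. Exhaust $\Omega$ by increasing open sets $V_k\Subset\Omega$ containing $x$, and put $\rho_k:=k\wedge\tau_{V_k^c}$. It\^o's formula gives
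$$u(x)=\E_x\Big[\mathcal E(\rho_k)u(X(\rho_k))-\int_0^{\rho_k}\mathcal E(s)g(X(s))\,\dd s\Big]\;.$$
We have $\rho_k\uparrow\tau$, and $X(\tau)\in\Lambda$ by Theorem~\ref{thm:exit}. The variable in brackets thus tends to $\Phi$, and it is dominated by $C\kappa(\tau)$. So $u(x)=h(x)$.

\subsection{Interior equation}
Let $V\Subset\Omega$ be open and put $\rho:=t\wedge\tau_{V^c}$. For $x\in V$, the strong Markov property gives
\begin{equation}\label{eq:markov}
h(x)=\E_x\Big[\mathcal E(\rho)h(X(\rho))-\int_0^\rho\mathcal E(s)g(X(s))\,\dd s\Big]\;.
\end{equation}
Multiply the coefficients of~\eqref{eq:sde} by a test function equal to one near $\overline V$. Let $\widetilde{\mathcal L}$ be the new generator, and $Q_t$ the Feynman--Kac semigroup of $\widetilde{\mathcal L}+c$. The formal adjoint $\widetilde{\mathcal L}^\dagger+c$ is an operator of the same kind; call its semigroup $Q_t^\dagger$. Let $\phi\in C_c^\infty(V)$. For a test function $v$, the map $s\mapsto\int(Q_sv)(Q^\dagger_{t-s}\phi)$ has zero derivative. Hence $\int\phi\,Q_tv=\int v\,Q_t^\dagger\phi$, and this identity extends to all bounded Borel $v$. We apply it to $v=h\mathbf 1_\Omega$.

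The Burkholder--Davis--Gundy inequality for fourth moments gives $\PP_x(\tau_{V^c}\leq t)=O(t^2)$, uniformly for $x$ in the support of $\phi$. So~\eqref{eq:markov} yields $Q_tv=h+tg+o(t)$ uniformly there. Therefore
$$\int g\phi=\lim_{t\to0}\int\phi\,\frac{Q_tv-v}{t}=\lim_{t\to0}\int v\,\frac{Q_t^\dagger\phi-\phi}{t}=\int_\Omega h\,(\mathcal L^\dagger+c)\phi\;.$$
By hypoellipticity, $h$ agrees almost everywhere in $\Omega$ with a smooth solution $\widetilde h$ of $\mathcal L\widetilde h+c\widetilde h=g$.

Finally, fix $x\in V$. By Lemma~\ref{lem:thin}(i), for almost every $t$,
$$\E_x\big[h(X(t))\mathbf 1_{t<\tau_{V^c}}\big]=\E_x\big[\widetilde h(X(t))\mathbf 1_{t<\tau_{V^c}}\big]\;.$$
As $t\to0$, the left side tends to $h(x)$ by~\eqref{eq:markov}, and the right side tends to $\widetilde h(x)$. Thus $h=\widetilde h$ everywhere in $\Omega$.

\subsection{Boundary continuity}
Let $x_k\to x$ be as in (a), (b) or (c). Drive $X^{x_k}$ and $X^x$ by the same Brownian motion, and call their exit times $\tau_k$ and $\tau$. Almost surely, for each $T$, the maps $X^y(t)$ and $D_yX^y(t)$ are jointly continuous for $t\leq T$ and $y$ near $x$. To see this, apply the flow theorem after cutting off the coefficients outside each centered ball of integer radius, and choose an open such ball that contains $X^x([0,T])$.

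We claim that $\tau_k\to\tau$ almost surely. By Theorems~\ref{thm:main} and~\ref{thm:exit} and the strong Markov property, $X^x$ visits the open set $\R^{2d}\setminus\overline\Omega$ at times arbitrarily close to $\tau$. Hence $\limsup_k\tau_k\leq\tau$. At any cluster point of $(\tau_k)$ the path $X^x$ lies on $\partial\Omega$, so this cluster point is $0$ or $\tau$. This proves the claim in case (a), where $\tau=0$.

In the other two cases, suppose that $\tau_k\to0$ along a subsequence. In case (b), the points $X^{x_k}(\tau_k)\in\Lambda\subset\mathcal R$ would converge to $x$, which is impossible. In case (c), the mean value theorem for $y\mapsto\psi(X^y(\tau_k))$ would give
$$0=\psi(X^{x_k}(\tau_k))=\psi(X^x(\tau_k))+\langle n(x),x_k-x\rangle+o(|x_k-x|)\;.$$
For large $k$ we have $0<\tau_k<\tau$, so the right side is positive, a contradiction. The claim follows.

The exit points $X^{x_k}(\tau_k)\in\Lambda$ therefore converge to $X^x(\tau)$. This limit is $x$ in case (a) and belongs to $\Lambda$ otherwise. The corresponding variables $\Phi$ converge almost surely, and uniform integrability gives $h(x_k)\to h(x)$. Since $h=f$ on $\Lambda$, case (a) also shows that $h\in C_b(\Omega\cup\Lambda)$. This completes the proof of Theorem~\ref{thm:bvp}.\qed

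\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}
\begin{proof}
The function $\psi(q,p)=q_1+|p|^{2+\alpha}$ is $C^{2,\alpha}$ and has no critical point. At the origin, $n_p=0$, $\xi=0$ and $H=0$, so the origin belongs to $\Gamma^{0,r}$. The process started there is $X=(J,B)$. Choose $a>1/2$ with $a(2+\alpha)<3/2$, which is possible since $\alpha<1$. By Lemma~\ref{lem:transient} with $\Pi=I_d$, almost surely, for all small $t>0$,
$$\psi(X(t))=J_1(t)+|B(t)|^{2+\alpha}\geq t^{a(2+\alpha)}+O(t^{3/2-})>0\;.$$
The origin is therefore irregular.
\end{proof}

\end{document}
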